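\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bb}{\mathfrak b}
\newcommand{\s}{\mathfrak s}
\newcommand{\slt}{\mathfrak{sl}_3}

\title[Highly symmetric rank $3$ distributions which are not of maximal class]{Highly symmetric rank $3$ distributions which are not of maximal class}
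\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{58A30, 17B67, 17B66, 53C17}
\keywords{distributions, symmetries, abnormal extremals, Tanaka prolongation, twisted affine Lie algebras, coinvariants}

\begin{abstract}
Day, Doubrov and Zelenko found that in dimension $8$ the most symmetric bracket generating rank $3$ distribution with $6$-dimensional square is not of maximal class. They asked what happens in dimension $n>8$ and conjectured that the maximum is then achieved in maximal class. We show that maximal symmetry does not force maximality of class for $n>8$: an explicit distribution of nonmaximal class in dimension $11$ has at least $68$ independent symmetries, which is the largest number possible in maximal class. This distribution belongs to an infinite series built from the twisted affine Lie algebra $A_2^{(2)}$. In dimension $n$, the generic abnormal extremal trajectories of this series have corank $n-7$, and the symmetry algebra has dimension at least $1.563^{\,n-10}$. We also prove that $n-7$ is the largest possible generic corank for every $n\geq 9$. We do not decide whether, for some $n>8$, a distribution of nonmaximal class can be strictly more symmetric than all those of maximal class.
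\end{abstract}
\maketitle

\section{Main results}

The subject of this paper is the class of rank $3$ distributions to which the symplectification procedure of Doubrov and Zelenko does not apply. We determine how degenerate their abnormal extremals can be, and we show that the most degenerate of them can be nearly as symmetric as the best examples of maximal class.

By a $(3,n)$-distribution we mean a smooth rank $3$ subbundle $D$ of the tangent bundle of an $n$-dimensional manifold $M$. Its powers are defined by $D^1=D$ and $D^i=D^{i-1}+[D,D^{i-1}]$, and their dimensions at $q$ form the \emph{small growth vector} at $q$. A point is \emph{equiregular} if this vector is constant near it. Throughout the paper, $(3,n)$-distributions are assumed to be bracket generating and to satisfy
\begin{equation}\label{square}
\dim D^2(q)=6\quad\text{for all } q\in M .
\end{equation}
We write $\sym(D)$ for the Lie algebra of infinitesimal symmetries of the germ of $D$ at a generic point. Let $\m=\bigoplus_{j<0}\m_j$ be a finite-dimensional graded Lie algebra generated by $\m_{-1}$. The \emph{flat distribution} $D_\m$ is the left-invariant distribution defined by $\m_{-1}$ on the simply connected Lie group of $\m$.

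The \emph{corank of $D$ at $q$} is a positive integer, defined in Section \ref{class_sec}. For a real-analytic $D$, it is the smallest corank of the differential of the endpoint map at a regular abnormal extremal trajectory issuing from $q$. The distribution is \emph{of maximal class} at $q$ if its corank at $q$ equals $1$. Our first result is the following.

\begin{theorem}\label{eleven_thm}
Let $\m$ be the $11$-dimensional graded Lie algebra
\[
\m=\m_{-1}\oplus\dots\oplus\m_{-5}
=\langle x,y_1,u\rangle\oplus\langle y_2,a,b\rangle\oplus\langle y_3,z_3\rangle\oplus\langle y_4,z_4\rangle\oplus\langle z_5\rangle
\]
whose nonzero brackets of basis elements are, up to skew-symmetry,
\begin{equation}\label{brackets}
\begin{gathered}
{}[x,u]=a,\qquad [y_1,u]=b,\qquad [x,y_i]=y_{i+1}\ \ (i=1,2,3),\qquad [x,z_i]=z_{i+1}\ \ (i=3,4),\\
[y_1,y_2]=z_3,\qquad [y_1,y_3]=z_4,\qquad [y_1,y_4]=-2z_5,\qquad [y_2,y_3]=3z_5 .
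\end{gathered}
\end{equation}
Then the following statements hold:
\begin{enumerate}
\item $D_\m$ has corank $4$ at every point, so it is nowhere of maximal class;
\item $\dim\sym(D_\m)\geq 68$.
\end{enumerate}
Consequently, no $(3,11)$-distribution of maximal class is more symmetric than $D_\m$.
\end{theorem}

The last sentence uses the results of Doubrov and Zelenko \cite{DZ08,DZlarge}, which we now recall. They constructed canonical frames for $(3,n)$-distributions of maximal class and found the most symmetric model for each value of a discrete invariant, a skew Young diagram. For odd $n\geq7$ this diagram is not rectangular, and the symmetry algebra of the model has dimension
\[
2n+\sum_{s\geq 1}\dim I_{s+1}\big(\sigma_s\mathcal V\big).
\]
Here $\mathcal V\subset\mathbb P^{n-4}$ is the rational normal curve or one of its osculating developables, $\sigma_s\mathcal V$ is the variety swept out by the spans of $s$ points of $\mathcal V$, and $I_{s+1}$ is the degree $s+1$ part of its ideal. This expression is largest when $\mathcal V$ is the curve itself, and then it equals
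\begin{equation}\label{fib}
\Fib_{n-1}+n+2,
\end{equation}
where $\Fib_1=\Fib_2=1,\ \Fib_3=2,\dots$ are the Fibonacci numbers. For $n=11$ the value is $55+13=68$.

Theorem \ref{eleven_thm} is the case $n=11$ of the next result. Define integers $s_m$ by
\begin{equation}\label{sm}
s_0=1,\qquad s_1=55,\qquad s_{m+1}=40s_m-155s_{m-1},
\end{equation}
so that $s_2=2045$ and $s_3=73275$.

\begin{theorem}\label{series_thm}
For every $n\geq 9$ there is a flat $(3,n)$-distribution $D_n$ with the following properties:
\begin{enumerate}
\item $D_n$ has corank $n-7$ at every point;
\item $\dim\sym(D_n)\geq\theta^{\,n-10}$, where $\theta=(20+7\sqrt5)^{1/8}=1.563\ldots$;
\item if $n=8m+3$, then $\dim\sym(D_n)\geq s_m+n+2$.
\end{enumerate}
\end{theorem}

For comparison, \eqref{fib} grows like $(1.618\ldots)^n$. All these symmetry algebras are finite-dimensional, by \eqref{square} and the rank one criterion of \cite{DR}.

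The closest earlier work is that of Day, Doubrov and Zelenko \cite{DDZ}. They proved the following:
\begin{enumerate}
\item for $n=6$ and $n=7$, every $(3,n)$-distribution is of maximal class at a generic point;
\item for $n=8$, there is a unique maximally symmetric germ. It has corank $2$ and its symmetry algebra is the $29$-dimensional algebra $(\g_2\oplus\R)\ltimes\g_2$, whereas at most $23$ symmetries are possible in maximal class.
\end{enumerate}
Their model is the flat distribution of the quotient of \eqref{brackets} by $\langle y_4,z_4,z_5\rangle$.

Our construction replaces $G_2$ and its adjoint module by the Kac--Moody algebra of type $A_2^{(2)}$ and one of its fundamental modules $L$. We divide the positive part of the algebra by an ideal $\kk$ of finite codimension and take the semidirect sum with the space $L^\kk$ of $\kk$-invariants. The Serre relations keep the rank of the endpoint map bounded, however small $\kk$ is. The technical core is an exponential lower bound for $\dim L^\kk$ (Theorem \ref{core_thm}). We obtain it by deforming $\kk$ and using fusion rules. This way of estimating spaces of coinvariants is due, for $\widehat{\mathfrak{sl}}_2$, to Feigin, Kedem, Loktev, Miwa and Mukhin \cite{FKLMM}. We give a direct proof of the twisted version that we need.

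\subsection{The Conjecture of Day, Doubrov and Zelenko}
In the introduction of \cite{DDZ}, the authors ask whether for $n>8$ the maximally symmetric $(3,n)$-distribution is of maximal or of nonmaximal class. On the basis of experiments for $n=9$ and $n=10$, they conjecture that the maximum is achieved in maximal class for all $n>8$. Two statements have to be distinguished:
\begin{itemize}
\item[(A)] for $n>8$, every $(3,n)$-distribution of nonmaximal class is strictly less symmetric than some distribution of maximal class;
\item[(B)] for $n>8$, every $(3,n)$-distribution of nonmaximal class is at most as symmetric as some distribution of maximal class.
\end{itemize}
Statement (A) says that the answer to their question is always ``maximal class''. Theorem \ref{eleven_thm} shows that (A) is false.

The wording of the conjecture itself requires only (B), and \emph{we neither prove nor disprove} (B). Our lower bound equals \eqref{fib} for $n=11$, and for large $n$ it is exponentially smaller. Theorem \ref{series_thm} does show that a proof of (B) has little room: even for the distributions farthest from maximal class, no upper bound with a growth rate below $\theta$ can hold.

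\subsection{The Largest Possible Corank}
The value $n-7$ in Theorem \ref{series_thm} cannot be increased.

\begin{theorem}\label{corank_thm}
For $n\geq 9$, every $(3,n)$-distribution has corank at most $n-7$ at each of its equiregular points.
\end{theorem}

Theorems \ref{series_thm} and \ref{corank_thm} together determine, in every dimension $n\geq9$, by how much maximality of class can fail at generic points.

Section \ref{class_sec} defines the corank and reduces its study to flat distributions. The distributions $D_n$ are constructed in Section \ref{construction_sec}, and their symmetries are counted in Section \ref{count_sec}, which completes the proofs of Theorems \ref{eleven_thm} and \ref{series_thm}. Theorem \ref{corank_thm} is proved in Section \ref{corank_sec}.

\section{The corank of a rank 3 distribution}\label{class_sec}

The flag introduced below comes from \cite{DZ08}; see also \cite[Section 2]{DDZ}. We work in $T^*M$ instead of its projectivization, which makes no difference here.

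\subsection{Regular Abnormal Extremals and the Jacobi Flag}
Let $X_1,X_2,X_3$ be a local frame of $D$. For $\lambda\in T^*M$ put
\[
h_i=\langle\lambda,X_i\rangle,\qquad h_{ij}=\langle\lambda,[X_i,X_j]\rangle,\qquad (u_1,u_2,u_3)=(h_{23},h_{31},h_{12}).
\]
Let $\mathcal W=D^\perp\setminus(D^2)^\perp$, with projection $\pi:\mathcal W\to M$, and let $\vec h_i$ be the Hamiltonian vector field of $h_i$. Since $\sum_iu_ih_{ij}=0$, the vector field $C=\sum_i u_i\vec h_i$ is tangent to $\mathcal W$. Its integral curves, in any parametrization, are the \emph{regular abnormal extremals} of $D$.

The \emph{Jacobi flag} on $\mathcal W$ is
\[
\mathcal J^{(0)}=\pi_*^{-1}D,\qquad \mathcal J^{(i)}=\mathcal J^{(i-1)}+[C,\mathcal J^{(i-1)}].
\]
It does not depend on the frame. Set
\[
r(\lambda)=\max_i\dim\pi_*\mathcal J^{(i)}(\lambda),\qquad r(q)=\max_{\lambda\in\pi^{-1}(q)}r(\lambda).
\]
The covector $\lambda$ annihilates $\pi_*\mathcal J^{(i)}(\lambda)$, so $r(q)\leq n-1$.

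\begin{definition}
The \emph{corank of $D$ at $q$} is $n-r(q)$. The distribution $D$ is \emph{of maximal class} at $q$ if this number equals $1$.
\end{definition}

The relation to the endpoint map mentioned in Section 1 follows from \cite[Section 4]{AS}. We will not use it.

To compute $r$, define an operator on sections of $\pi^*TM$ by
\begin{equation}\label{nabla}
\nabla(fY)=(Cf)\,Y+f\sum_iu_i[X_i,Y],
\end{equation}
where $f$ is a function on $\mathcal W$ and $Y$ is a vector field on $M$. For every vector field $Z$ on $\mathcal W$,
\[
\pi_*[C,Z]=\nabla(\pi_*Z)-\sum_i(Zu_i)X_i .
\]
The last sum lies in $D$. Therefore
\begin{equation}\label{r_formula}
r(\lambda)=\dim\spn\{(\nabla^jX_i)(\lambda):\ j\geq0,\ i=1,2,3\}.
\end{equation}

Complete $X_1,X_2,X_3$ to a frame of $TM$. By \eqref{nabla}, the components of $(\nabla^jX_i)(\lambda)$ in this frame are universal polynomials in the components of $\lambda$, the structure functions of the frame, and the derivatives of these functions along $X_1,X_2,X_3$.

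\subsection{Flat Distributions}
By a \emph{symbol} we mean a finite-dimensional graded Lie algebra $\m=\bigoplus_{j<0}\m_j$ generated by $\m_{-1}$, with $\dim\m_{-1}=\dim\m_{-2}=3$. For $D_\m$ the number $r(q)$ does not depend on $q$, and we denote it by $r(\m)$.

By \eqref{r_formula}, $r(\m)$ is the generic rank of a matrix whose entries are polynomials in $\lambda$ and in the structure constants of $\m$. Hence it is also defined for complex symbols, it is unchanged by complexification, and it is lower semicontinuous in the Zariski topology on structure constants. The next lemma holds over $\R$ and over $\C$.

\begin{lemma}\label{flat_lem}
Identify the cotangent spaces of the group of $\m$ with $\m^*$ by right translations. The regular abnormal extremals of $D_\m$ are the curves $(g(t),p)$ such that $p$ is constant, $0\neq g^{-1}\dot g\in\m_{-1}$, and
\[
p\big(\Ad_{g(t)}\m_{-1}\big)=0,\qquad p\big(\Ad_{g(t)}\m_{-2}\big)\neq0\qquad\text{for all }t.
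\]
Along such a curve,
\begin{equation}\label{r_flat}
r=\dim\sum_t\Ad_{g(t)}\m_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Flows of left-invariant Hamiltonians preserve $p$, so every regular abnormal extremal has the stated form.

Conversely, put $v=g^{-1}\dot g$. Differentiating $p(\Ad_g\m_{-1})=0$ shows that $v$ lies in the kernel of the skew form $p(\Ad_g[\cdot,\cdot])$ on $\m_{-1}$. This form is nonzero, so its kernel is spanned by $\sum_i u_iX_i$. Thus the curve is a reparametrized integral curve of $C$.

Finally, along an integral curve of $C$ we have $\frac{d}{dt}\Ad_{g}w=\Ad_{g}\nabla w$. Since this curve is analytic, \eqref{r_flat} follows from \eqref{r_formula}.
\end{proof}

Part (3) of the following lemma is the rank $3$ version of a reduction used for rank $2$ distributions in \cite[Section 3]{DayZ}, where it is attributed to Wendell.

\begin{lemma}\label{reduction_lem}
Let $\m$ be a symbol.
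\begin{enumerate}
\item For every nonzero $x\in\m_{-1}$, we have $r(\m)\geq\dim\sum_{j\geq0}(\ad x)^j\m_{-1}$.
\item If $\mathfrak i\subset\bigoplus_{j\leq-3}\m_j$ is a graded ideal, then $r(\m)\geq r(\m/\mathfrak i)$.
\item If $q$ is an equiregular point of $D$ and $\m=\bigoplus_i D^i(q)/D^{i-1}(q)$ is the Tanaka symbol of $D$ at $q$, then $r(q)\geq r(\m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a nonzero $p\in\m_{-2}^*$ annihilating the plane $[x,\m_{-1}]$, and extend it by zero to the other degrees. Apply Lemma \ref{flat_lem} with $g(t)=\exp(tx)$.

(2) Given a regular abnormal extremal of $D_{\m/\mathfrak i}$, lift its trajectory horizontally and pull back its covector. By Lemma \ref{flat_lem}, the result is a regular abnormal extremal of $D_\m$. The space in \eqref{r_flat} for the lift maps onto the corresponding space for the original extremal.

(3) Let $X_1,\dots,X_n$ be a frame near $q$ adapted to the flag $\{D^i\}$, and let $w_i$ be the weight of $X_i$. Consider the frame $\varepsilon^{w_i}X_i$ as $\varepsilon\to0$. Its structure functions at $q$ tend to the structure constants of $\m$, and their derivatives of positive order along the frame tend to zero. By the universality noted after \eqref{r_formula}, a minor which is nonzero for $\m$ and some covector remains nonzero for $D$, for small $\varepsilon$, at the covector with the same components in the rescaled frame. This covector lies in $\mathcal W$.
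\end{proof}

\section{Distributions associated with the Lie algebra $A_2^{(2)}$}\label{construction_sec}

\subsection{The Algebra and Its Modules of Level Two}
The facts about Kac--Moody algebras that we use are in \cite[Theorem 8.3, Chapter 9, Corollary 10.4]{Kac}. The objects involved are defined over $\mathbb Q$, and we take their real forms.

Let $\g=\n_-\oplus\langle H_0,H_1\rangle\oplus\n_+$ be the derived Kac--Moody algebra with Chevalley generators $E_i,F_i,H_i$, $i=0,1$, and simple roots satisfying\footnote{Our numbering of the simple roots is opposite to that of \cite{Kac}.}
\[
\alpha_1(H_0)=-1,\qquad\alpha_0(H_1)=-4 .
\]
The Serre relations are
\begin{equation}\label{serre}
(\ad E_0)^2E_1=0,\qquad(\ad E_1)^5E_0=0,
\end{equation}
together with the same relations for the $F_i$. The center is spanned by $c=2H_0+H_1$.

Write $\slt(\R)=\mathfrak l_{\bar0}\oplus\mathfrak l_{\bar1}$, where $\mathfrak l_{\bar0}$ is the principal $\mathfrak{sl}_2$ and $\mathfrak l_{\bar1}$ is its $5$-dimensional invariant complement. Then $\g/\R c$ is the twisted loop algebra $\bigoplus_{j\in\mathbb Z}t^j\,\mathfrak l_{\bar j}$. In terms of the matrix units $e_{ij}$, the generators are
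\begin{equation}\label{loop}
\begin{aligned}
E_1&=e_{12}+e_{23},& F_1&=2(e_{21}+e_{32}),& H_1&=2(e_{11}-e_{33}),\\
E_0&=t\,e_{31},& F_0&=t^{-1}e_{13},& H_0&=e_{33}-e_{11}.
\end{aligned}
\end{equation}
Let $\g^{j}$ be the part of $\g$ of $t$-degree $j$. For $j\neq0$ we identify it with $t^j\,\mathfrak l_{\bar j}$, and $\g^0=\langle E_1,F_1,H_0,H_1\rangle$. Let $d$ be the derivation acting on $\g^j$ as multiplication by $j$, and put $\h=\langle H_0,H_1,d\rangle$. The common kernel of $\alpha_0$ and $\alpha_1$ in $\h$ is $\R c$.

For a pair $\mu=(\mu_0,\mu_1)$ of nonnegative integers, let $L(\mu)$ be the irreducible $\g$-module with highest weight vector $v_\mu$, where $H_iv_\mu=\mu_iv_\mu$. It is the quotient of the Verma module $M(\mu)$ by the submodule generated by the two vectors $F_i^{\mu_i+1}v_\mu$. The only vectors of $L(\mu)$ killed by $\n_+$ are the multiples of $v_\mu$. We let $d$ act on $L(\mu)$ with $dv_\mu=0$. We will use
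\[
L_1=L(1,0),\qquad L_2=L(0,2).
\]
The central element $c$ acts on both as multiplication by $2$.

\subsection{The Distributions $D_n$}
Choose a basis of $\bigoplus_{j\geq1}\g^j$ consisting of root vectors. Order it by increasing $t$-degree and, within each $\g^j$, by increasing $H_1$-weight. For $n\geq9$, let $\kk(n)$ be the span of all basis vectors except the first $n-3$.

The operator $\ad E_1$ raises the $H_1$-weight and $\ad E_0$ raises the $t$-degree. Hence $\kk(n)$ is an ideal of $\h\oplus\n_+$, and it is contained in $\bigoplus_{j\geq2}\g^j$. For $n=8m+3$ it equals
\[
\kk_m=\bigoplus_{j>2m}\g^j,
\]
which is also normalized by $F_1$. Put
\[
\mathfrak p=\begin{cases}
\R F_1\oplus\h\oplus\n_+/\kk(n)&\text{if }n\equiv3\pmod 8,\\
\h\oplus\n_+/\kk(n)&\text{otherwise}.
\end{cases}
\]
Since $\dim\n_+/\kk(n)=n-2$, we have $\dim\mathfrak p=n+2$ in the first case.

The space of invariants $S=L_1^{\kk(n)}$ is a $\mathfrak p$-module. Regard it as an abelian Lie algebra and form
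\begin{equation}\label{s_def}
\s=\mathfrak p\ltimes S .
\end{equation}
Let $v$ be the highest weight vector of $L_1$. We grade $\g$, $L_1$ and $\s$ by
\[
\deg E_1=-1,\qquad\deg F_1=1,\qquad\deg E_0=\deg F_0=\deg\h=0,\qquad \deg v=-2 .
\]
In this section, a subscript on $\s$, $\m$, $\bb$ or $A$ refers to this grading.

Let $\bb$ and $A$ be the negative parts of $\mathfrak p$ and $S$, respectively, and put
\[
\m=\bb\ltimes A,\qquad D_n=D_\m .
\]

\begin{lemma}\label{symbol_lem}
The algebra $\m$ is a symbol of dimension $n$. The space $A_{-1}$ is spanned by $u=F_1F_0v$, the space $A_{-2}$ is central in $\m$, and $w\mapsto[w,u]$ is an isomorphism $\bb_{-1}\to A_{-2}$.
\end{lemma}

\begin{proof}
The subalgebra $\bb$ is complementary to $\R E_0$ in $\n_+/\kk(n)$, so $\dim\bb=n-3$. It is generated by the elements $(\ad E_0)^jE_1$. By \eqref{serre}, these span $\bb_{-1}=\langle E_1,[E_1,E_0]\rangle$. The component $\bb_{-2}$ is spanned by $(\ad E_1)^2E_0$, which is a nonzero element of $\g^1$.

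In $L_1$ we have $F_1v=0$ and $F_0^2v=0$. Applying the relation $(\ad F_0)^2F_1=0$ to $v$ gives $F_0F_1F_0v=0$. Hence the part of $L_1$ of degree $-2$ is $\langle v,F_0v\rangle$, the part of degree $-1$ is spanned by $u$, and there is nothing in lower degrees. These vectors have $t$-degree at least $-1$, so they are killed by $\kk(n)$. Finally,
\[
E_1u=H_1F_0v=4F_0v,\qquad [E_1,E_0]u=-E_0E_1u=-4v .
\]
All assertions follow.
\end{proof}

\begin{prop}\label{corank_prop}
We have $r(\m)=7$, so $D_n$ has corank $n-7$ at every point.
\end{prop}

\begin{proof}
The space $\sum_j(\ad E_1)^j\m_{-1}$ contains the seven independent vectors
\[
E_1,\qquad u,\qquad [E_1,u],\qquad(\ad E_1)^iE_0\quad(1\leq i\leq4).
\]
Thus $r(\m)\geq7$ by Lemma \ref{reduction_lem}(1).

For the opposite inequality, we first show that
\begin{equation}\label{engel}
(\ad w)^4\,\bb_{-1}=0\qquad\text{for all }w\in\bb_{-1}.
\end{equation}
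For $w=E_1$ this is the second relation in \eqref{serre}. The automorphism $\exp(s\ad E_0)$ of $\bb$ sends $E_1$ to $E_1+s[E_0,E_1]$. The multiples of these vectors are dense in $\bb_{-1}$, which gives \eqref{engel}. In particular, for $w\neq0$ the space $P_w=\sum_j(\ad w)^j\bb_{-1}$ has dimension at most $2+1+1+1=5$.

Since $r(\m)$ is a generic rank, it suffices to consider a regular abnormal extremal $(g(t),p)$ with $g(0)=e$ and $p|_{A_{-2}}\neq0$. Write $g^{-1}\dot g=w(t)+f(t)u$ with $w(t)\in\bb_{-1}$. Differentiating $p(\Ad_gu)=0$ and using that $A_{-2}$ is central, we get $p([w(t),u])=0$. By Lemma \ref{symbol_lem}, $w(t)$ stays in a fixed line $\R w$.

The image of $g(t)$ in the group of $\bb=\m/A$ therefore lies in $\exp(\R w)$. It follows that
\[
\sum_t\Ad_{g(t)}\m_{-1}\subset(P_w\oplus A)\cap\ker p .
\]
The space $P_w\oplus A$ has dimension at most $8$, and $p$ does not vanish on $A$. By \eqref{r_flat}, $r\leq7$.
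\end{proof}

\subsection{Symmetries of $D_n$}
We use the following theorem of Tanaka \cite{Tanaka} (see also \cite[Section 2]{Yamaguchi}). Let $\s$ be a graded Lie algebra with negative part $\m$, and suppose that no nonzero element of $\s_j$ with $j\geq0$ commutes with $\m_{-1}$. Then $\s$ embeds into the universal prolongation of $\m$, and hence into $\sym(D_\m)$.

\begin{prop}\label{embed_prop}
The Lie algebra \eqref{s_def} embeds into $\sym(D_n)$.
\end{prop}

\begin{proof}
Let $\xi+w\in\s_j$, where $j\geq0$, $\xi\in\mathfrak p$ and $w\in S$. Suppose that it commutes with $\m_{-1}$. Then
\[
[\xi,\bb_{-1}]=0,\qquad \xi u=0,\qquad\bb_{-1}w=0 .
\]

The vectors of degree $j$ in $L_1$ that are killed by $\bb_{-1}$ form an $E_0$-invariant subspace, because $[E_0,\bb_{-1}]\subset\bb_{-1}$. The operator $E_0$ is locally nilpotent. So if this subspace were nonzero, it would contain a nonzero vector killed by $E_0$ and $E_1$, that is, a multiple of $v$. This is impossible since $\deg v=-2$. Hence $w=0$.

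If $j>0$, then $\xi$ is a multiple of $F_1$, and $[\xi,E_1]=0$ forces $\xi=0$. If $j=0$, write $\xi=h+sE_0$ with $h\in\h$. The equality $[\xi,E_1]=0$ gives $s=0$ and $\alpha_1(h)=0$. The equality $[h,[E_1,E_0]]=0$ then gives $\alpha_0(h)=0$. Thus $h\in\R c$. Since $cu=2u$ and $hu=0$, we conclude that $h=0$.
\end{proof}

\section{Proof of Theorems \ref{eleven_thm} and \ref{series_thm}}\label{count_sec}

It remains to estimate $\dim S$. For $m\geq0$ put
\[
\kk_m^-=\bigoplus_{j>2m}\g^{-j},\qquad d_m(L_i)=\dim L_i/\kk_m^-L_i\qquad(i=1,2).
\]
The contravariant form of $L_i$ is nondegenerate on each eigenspace of $d$, and these eigenspaces are finite-dimensional and mutually orthogonal. The orthogonal complement of $\kk_m^-L_i$ is $L_i^{\kk_m}$. Therefore
\begin{equation}\label{duality}
\dim L_i^{\kk_m}=d_m(L_i).
\end{equation}
The quotient $L_i/\kk_0^-L_i$ is the part of $L_i$ of $t$-degree $0$, which is an irreducible $\mathfrak l_{\bar0}$-module. Hence
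\begin{equation}\label{start}
d_0(L_1)=1,\qquad d_0(L_2)=3 .
\end{equation}

\begin{theorem}\label{core_thm}
For all $m\geq0$,
\begin{align*}
d_{m+1}(L_1)&\geq13\,d_m(L_1)+14\,d_m(L_2),\\
d_{m+1}(L_2)&\geq14\,d_m(L_1)+27\,d_m(L_2).
\end{align*}
\end{theorem}

The proof rests on four lemmas. Let $\ev:\g\to\slt(\R)$ be the homomorphism given by $t\mapsto1$ and $c\mapsto0$. Through $\ev$, every finite-dimensional $\slt$-module is a $\g$-module. We write $L^*$ for the full dual of a highest weight module $L$, and $L^\vee\subset L^*$ for its graded dual. The module $L(\nu)^\vee$ is irreducible with lowest weight $-\nu$.

The first lemma is an instance of a phenomenon found by Chari and Pressley \cite{CP}.

\begin{lemma}\label{irred_lem}
Let $j\in\{1,2\}$, and let $V$ run over the irreducible finite-dimensional $\slt$-modules. The $\g$-modules $L_j^\vee\otimes V^*$ are irreducible and pairwise nonisomorphic.
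\end{lemma}

\begin{proof}
Each vector of $L_j^\vee$ is killed by $\g^{-k}$ for all large $k$. Let $\xi\in L_j^\vee\otimes V^*$ and $X=X_{\bar0}+X_{\bar1}\in\slt$. Then
\[
(1\otimes X)\,\xi=\big(t^{-2k}X_{\bar0}+t^{-2k-1}X_{\bar1}\big)\,\xi\qquad\text{for all large }k .
\]
So every $\g$-submodule is stable under $1\otimes\slt$, and every $\g$-homomorphism between modules of this type commutes with $1\otimes\slt$. Subtracting the action on the second factor, we see that the same holds for the action of $\g$ on the first factor.

Since $V^*$ is absolutely irreducible, $\slt$ generates the algebra $\End V^*$. Hence every submodule has the form $L'\otimes V^*$ for a submodule $L'\subset L_j^\vee$, which proves irreducibility. An isomorphism between two such modules respects the actions on both factors, so it forces the $V$'s to be isomorphic and the $L_j^\vee$'s to be isomorphic.
\end{proof}

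The second lemma is the standard description of intertwining operators. It goes back to \cite{PRV}, and in the affine setting to \cite{TK}.

\begin{lemma}\label{intertwiner_lem}
Let $\mu$ and $\nu$ be pairs of nonnegative integers. Suppose that a nonzero vector $w\in V$ satisfies
\begin{equation}\label{prv}
H_iw=(\mu_i-\nu_i)w,\qquad F_i^{\mu_i+1}w=0,\qquad E_i^{\nu_i+1}w=0\qquad(i=0,1).
\end{equation}
Then there is a nonzero $\g$-homomorphism $L(\nu)^\vee\otimes V^*\to L(\mu)^*$.
\end{lemma}

\begin{proof}
Let $M^-(-\nu)$ be the Verma module of lowest weight $-\nu$, with generator $v^-$. It is free of rank one over $U(\n_+)$. By the tensor identity, $M(\mu)\otimes M^-(-\nu)$ is therefore the $\g$-module induced from the character $\mu-\nu$ of $\langle H_0,H_1\rangle$, with generator $v_\mu\otimes v^-$. So there is a homomorphism
\[
\Phi:M(\mu)\otimes M^-(-\nu)\to V,\qquad \Phi(v_\mu\otimes v^-)=w .
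\]

Consider the kernel of the projection onto $L(\mu)\otimes L(\nu)^\vee$. It is a sum of four tensor products of a highest weight Verma module and a lowest weight Verma module. By the observation just made, these are generated by
\[
(F_i^{\mu_i+1}v_\mu)\otimes v^-=F_i^{\mu_i+1}(v_\mu\otimes v^-),\qquad
v_\mu\otimes(E_i^{\nu_i+1}v^-)=E_i^{\nu_i+1}(v_\mu\otimes v^-),
\]
for $i=0,1$. By \eqref{prv}, $\Phi$ kills these vectors. It thus defines a nonzero invariant functional on $L(\mu)\otimes L(\nu)^\vee\otimes V^*$, which is the required homomorphism.
\end{proof}

Let $T=\R^3$ be the standard module, with basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Define the sets of irreducible modules
\[
\mathcal V_{11}=\{\R,\ S^2T,\ S^2T^*\},\qquad
\mathcal V_{12}=\mathcal V_{21}=\{T,\ T^*,\ \slt\},\qquad
\mathcal V_{22}=\mathcal V_{11}\cup\mathcal V_{12}.
\]
The dimensions of their members add up to $13$, $14$ and $27$, respectively.

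\begin{lemma}\label{fusion_lem}
For $i=1,2$ there is an injective $\g$-homomorphism
\[
\bigoplus_{j=1}^2\ \bigoplus_{V\in\mathcal V_{ij}}L_j^\vee\otimes V^*\longrightarrow L_i^* .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{irred_lem}, it is enough to find a nonzero homomorphism from each summand. We verify \eqref{prv}, using \eqref{loop} with $t=1$. On each of the six modules, the eigenvalues of $H_0$ lie in $[-2,2]$ and those of $H_1$ lie in $[-4,4]$. Hence every vector of weight zero is killed by $E_0^2$, $F_0^2$, $E_1^3$ and $F_1^3$.

For $(i,j)=(1,1)$ we have $\mu=\nu=(1,0)$, and we need a nonzero $\mathfrak l_{\bar0}$-invariant vector. Each of $\R$, $S^2T$ and $S^2T^*$ has one, because $\mathfrak l_{\bar0}$ preserves a nondegenerate quadratic form on $T$.

For $(i,j)=(2,2)$ we have $\mu=\nu=(0,2)$, and we need a nonzero vector killed by $e_{13}$ and $e_{31}$. In the six modules we take
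\[
1,\qquad\varepsilon_2^2,\qquad(\varepsilon_2^*)^2,\qquad\varepsilon_2,\qquad\varepsilon_2^*,\qquad e_{11}-2e_{22}+e_{33}.
\]

For $(i,j)=(1,2)$ the conditions are
\[
H_0w=w,\qquad H_1w=-2w,\qquad E_0w=F_1w=0,\qquad F_0^2w=E_1^3w=0 .
\]
The last pair follows from the others by the representation theory of $\mathfrak{sl}_2$. The others hold for $\varepsilon_3\in T$, for $\varepsilon_1^*\in T^*$ and for $e_{21}+e_{32}\in\slt$.

For $(i,j)=(2,1)$ the weights change sign and the $E$'s and $F$'s are interchanged. We take $\varepsilon_1$, $\varepsilon_3^*$ and $e_{12}+e_{23}$.
\end{proof}

We now deform $\kk_{m+1}^-=t^{-2}\,\kk_m^-$ to the subspace
\[
\mathfrak q=(t^{-2}-1)\,\kk_m^- ,
\]
which is contained in $\kk_m^-\cap\ker\ev$.

\begin{lemma}\label{deform_lem}
For $i=1,2$ we have $\dim L_i/\mathfrak qL_i\leq d_{m+1}(L_i)$.
\end{lemma}

\begin{proof}
Let $Q$ be a complement to $\kk_{m+1}^-L_i$ that is graded by $t$-degree. We show by descending induction on the $t$-degree that every homogeneous vector lies in $Q+\mathfrak qL_i$. The induction starts because $L_i$ vanishes in positive $t$-degree.

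Modulo $Q$, a vector of $t$-degree $k$ is a sum of vectors $(t^{-2}X)w$ of $t$-degree $k$, where $X\in\kk_m^-$ and $w\in L_i$ are homogeneous. Modulo $\mathfrak qL_i$, each of these equals $Xw$, which has $t$-degree $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core_thm}]
We may assume that $d_{m+1}(L_i)$ is finite. Let $K_j\subset L_j^\vee$ be the space of vectors killed by $\kk_m^-$. It is the graded dual of $L_j/\kk_m^-L_j$, so $\dim K_j=d_m(L_j)$.

Since $\mathfrak q\subset\kk_m^-\cap\ker\ev$, the space $K_j\otimes V^*$ is killed by $\mathfrak q$. By Lemma \ref{fusion_lem}, the direct sum of these spaces over $j$ and $V\in\mathcal V_{ij}$ embeds into the space of $\mathfrak q$-invariants in $L_i^*$, which is $(L_i/\mathfrak qL_i)^*$. Lemma \ref{deform_lem} now gives
\[
d_{m+1}(L_i)\geq\sum_{j=1}^2\ \sum_{V\in\mathcal V_{ij}}\dim V\cdot d_m(L_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{series_thm}]
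Item (1) is Proposition \ref{corank_prop}.

The matrix
\[
G=\begin{pmatrix}13&14\\14&27\end{pmatrix}
\]
has trace $40$ and determinant $155$, and $G\,(1,3)^{T}=(55,95)^{T}$. By \eqref{sm}, the first entry of $G^m(1,3)^T$ is $s_m$. Theorem \ref{core_thm}, together with \eqref{duality} and \eqref{start}, gives
\[
\dim L_1^{\kk_m}\geq s_m .
\]
For $n=8m+3$, Proposition \ref{embed_prop} yields
\[
\dim\sym(D_n)\geq\dim\mathfrak p+\dim S\geq n+2+s_m .
\]
This is item (3).

Let $\varphi=(1+\sqrt5)/2$. Solving \eqref{sm} gives
\[
s_m=\varphi\,(20+7\sqrt5)^m-(\varphi-1)(20-7\sqrt5)^m\geq\theta^{8m}.
\]
For arbitrary $n\geq9$ put $m=\lfloor(n-3)/8\rfloor$. Then $\kk(n)\subset\kk_m$ and $8m\geq n-10$. Hence $\dim S\geq s_m\geq\theta^{\,n-10}$, which proves item (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{eleven_thm}]
Since $s_1+11+2=68$, it suffices to identify the symbol of $D_{11}$ with \eqref{brackets}. For $n=11$ we have $\n_+/\kk_1=\R E_1\oplus\g^1\oplus\g^2$, and $\g^2$ commutes with $\g^1\oplus\g^2$ in this quotient.

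Put $x=E_1$ and $y_i=(\ad x)^iE_0$. Then $y_0,\dots,y_4$ is a basis of $\g^1$, and \eqref{serre} says that $[y_0,y_1]=0$ and $y_5=0$. Applying $\ad x$ repeatedly to $[y_0,y_1]=0$ gives
\begin{gather*}
[y_0,y_2]=0,\qquad[y_0,y_3]=-[y_1,y_2],\qquad[y_0,y_4]=-2[y_1,y_3],\\
2[y_2,y_3]+3[y_1,y_4]=0,\qquad[y_2,y_4]=[y_3,y_4]=0 .
\end{gather*}
Set
\[
z_3=[y_1,y_2],\qquad z_4=[x,z_3]=[y_1,y_3],\qquad z_5=[x,z_4]=[y_2,y_3]+[y_1,y_4].
\]
Then $[y_2,y_3]=3z_5$, $[y_1,y_4]=-2z_5$ and $[x,z_5]=0$. The vectors $z_3,z_4,z_5$ span $[\g^1,\g^1]=\g^2$, so they form a basis of this $3$-dimensional space.

Thus $\bb=\langle x,y_1,\dots,y_4,z_3,z_4,z_5\rangle$ has the brackets listed in \eqref{brackets}. By Lemma \ref{symbol_lem}, the vectors $u$, $a=[x,u]$ and $b=[y_1,u]$ form a basis of the abelian ideal $A$. All other brackets of basis elements of $\bb$ with those of $A$ vanish for reasons of degree.
\end{proof}

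\section{Proof of Theorem \ref{corank_thm}}\label{corank_sec}

By Lemma \ref{reduction_lem}(3) and complexification, Theorem \ref{corank_thm} follows from the next statement.

\begin{theorem}\label{seven_thm}
Every complex symbol $\m$ of dimension at least $9$ satisfies $r(\m)\geq7$.
\end{theorem}

\begin{proof}
Suppose that some such symbol has $r\leq6$. Consider the graded ideals of the free Lie algebra on $x,y,z$ whose quotients have the same graded dimensions as this symbol. They form a closed subvariety of a product of finitely many Grassmannians, on which $\mathrm{GL}_3(\C)$ acts. The ideals whose quotients have $r\leq6$ form a nonempty closed invariant subset.

By the Borel fixed point theorem, we may therefore assume that $r(\m)\leq6$ and that the ideal defining $\m$ is fixed by a Borel subgroup. In other words, $\m$ is graded by the three degrees in $x$, $y$ and $z$, and it has three derivations
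\[
\delta_1:x\mapsto y,\qquad\delta_2:y\mapsto z,\qquad\delta_3:x\mapsto z,
\]
each of which kills the other two generators. The space $\sum_j(\ad x)^j\m_{-1}$ always contains the five independent vectors
\begin{equation}\label{five}
x,\quad y,\quad z,\quad[x,y],\quad[x,z].
\end{equation}

Suppose first that $[x,[x,z]]\neq0$. This vector equals $\delta_2[x,[x,y]]$, so $[x,[x,y]]\neq0$ as well. The two vectors have different multidegrees. Together with \eqref{five} they give $r(\m)\geq7$ by Lemma \ref{reduction_lem}(1), a contradiction.

Hence $[x,[x,z]]=0$. Applying $\delta_1$, $\delta_1^2$, $\delta_3$ and $\delta_1\delta_3$ to this relation, we obtain
\begin{equation}\label{relations}
[y,[x,z]]=[x,[z,y]],\qquad[y,[y,z]]=[z,[x,z]]=[z,[y,z]]=0 .
\end{equation}
Put $w=[x,[z,y]]$. There are two cases.

\emph{Case 1: $w=0$.} By \eqref{relations}, $\langle z,[x,z],[y,z]\rangle$ is an ideal. The quotient by it is generated by $x$ and $y$ and has dimension at least $6$. The first three components of the free Lie algebra on two generators have total dimension $5$, so this quotient is nonzero in degree $-4$.

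The fourth component of the free Lie algebra on $x,y$ is spanned by $(\ad x)^3y$ and its images under $\delta_1$ and $\delta_1^2$. Hence $(\ad x)^3y\neq0$. Adding $(\ad x)^2y$ and $(\ad x)^3y$ to \eqref{five}, we again get $r(\m)\geq7$, a contradiction.

\emph{Case 2: $w\neq0$.} The Jacobi identity and \eqref{relations} give $[z,[x,y]]=2w$. Thus $\delta_3[x,[x,y]]=3w$, and so $[x,[x,y]]\neq0$. By Lemma \ref{reduction_lem}(2), we may assume that $\m_{-4}=0$.

The elements $x$ and $z$ generate a Heisenberg algebra. For $t$ near $1$ put
\[
g(t)=\exp(tx)\,\exp(t^{-2}z)\,\exp\big(t^{-1}[x,z]\big).
\]
Then
\[
g^{-1}\dot g=\big(x+t^{-2}[x,z]\big)-2t^{-3}z-t^{-2}[x,z]=x-2t^{-3}z\in\m_{-1}.
\]
Using \eqref{relations} and $[[x,z],y]=-w$, we find
\begin{align*}
\Ad_{g(t)}x&=x-t^{-2}[x,z],\\
\Ad_{g(t)}z&=z+t[x,z],\\
\Ad_{g(t)}y&=e^{t\ad x}\big(y+t^{-2}[z,y]-t^{-1}w\big)
=y+t[x,y]+\tfrac12t^2[x,[x,y]]+t^{-2}[z,y].
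\end{align*}

Let $p$ be a functional supported in multidegree $(1,1,1)$ with $p(w)=1$. It annihilates these three vectors, while $p(\Ad_{g(t)}[z,y])=t\neq0$. By Lemma \ref{flat_lem}, $(g(t),p)$ is a regular abnormal extremal.

The functions $1$, $t$, $t^2$ and $t^{-2}$ are linearly independent. Hence $\sum_t\Ad_{g(t)}\m_{-1}$ contains the vectors \eqref{five} together with $[z,y]$ and $[x,[x,y]]$. By \eqref{r_flat}, $r(\m)\geq7$, which is the final contradiction.
\end{proof}

\begin{remark}
The assumption $\dim\m\geq9$ was used only in Case 1. For $\dim\m=8$ that case allows the two-generator quotient to be the free nilpotent algebra of step $3$, which gives the model of \cite{DDZ}. In terms of Section \ref{construction_sec}, that model arises when the exponent $5$ in \eqref{serre} is replaced by $4$. The resulting Serre relations are those of $G_2$, which is finite-dimensional, so the construction stops at $n=8$. With exponent $5$ the algebra is of affine type, and the construction continues in every dimension.
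\end{remark}

\end{document}
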